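\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\stab}{\mathbf{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of hyperfiniteness for boundaries of products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
We give a short proof of Oyakawa's theorem that a group acting on a product of uniformly locally finite trees, with a condition on stabilizers of rays, induces a hyperfinite equivalence relation on the Roller boundary. The original proof rests on the Shinko--Weilacher--Yu theorem on commuting bounded-to-1 maps. We prove the required case of that theorem directly, using a marker lemma that needs no freeness assumption.
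\end{abstract}

\section{Introduction}

Hyperfinite relations are the simplest countable Borel equivalence relations beyond the smooth ones, and boundary actions in geometric group theory are a rich source of them. The model example is a free group acting on the ends of its Cayley tree, where the orbits are described by tail equivalence \cite{DJK94}. Hyperfiniteness is now known for the boundary action of every hyperbolic group \cite{MS20}, and for actions on trees satisfying a condition on stabilizers of rays \cite{KEOSS24}. For trees of bounded valency, Oyakawa extended the latter result to products.

\begin{thm}[{\cite[Theorem 1.1]{Oya26}}]\label{thm:trees}
Let $X=T_1\times\cdots\times T_n$ be a finite product of uniformly locally finite trees, on which a countable group $G$ acts by cubical automorphisms. Assume that for each geodesic ray $\gamma$ in $X$, some initial segment of $\gamma$ has the same pointwise stabilizer as $\gamma$. Then the orbit equivalence relation $E_G^{\partial_\R X}$ on the Roller boundary is hyperfinite.
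\end{thm}

The purpose of this paper is to give a short and complete proof of Theorem \ref{thm:trees}. Oyakawa reduces it to the following statement, which he quotes and which carries most of the difficulty. It is the finitely generated case of \cite[Theorem 1.5]{SWY26}; see also \cite{Wan26a}.

\begin{thm}\label{thm:maps}
If $f_1,\dots,f_n$ are pairwise commuting bounded-to-1 Borel maps from a standard Borel space $Y$ to itself, then the equivalence relation $E_t^Y(f_1,\dots,f_n)$ they generate is hyperfinite.
\end{thm}

The proofs of Theorem \ref{thm:maps} in \cite{SWY26,Wan26a} have three stages. Free actions of monoids are shown to have finite Borel asymptotic dimension by simulating local algorithms on abelian groups. General actions are reduced to free actions of quotient monoids by R\'edei's theorem on congruences. Finally, the hyperfiniteness theorems of \cite{CJMST23} are applied. Another reduction to the free part, by induction on the number of maps, appears in \cite[Section 6.1]{SBAD26}. The papers \cite{Wan26b,WYZ26} instead bound the classical asymptotic dimension of nonfree actions, and return to the Borel setting by a transfer theorem from \cite{SWY26}.

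Our proof makes no distinction between free and nonfree points. Instead of requiring markers to be far apart, we require only that \emph{nearby markers have the same image under one fixed iterate of $f_1\cdots f_n$}. Such markers are produced by a one-line recursion (Lemma \ref{lem:markers}), and they suffice for hyperfiniteness. This removes R\'edei's theorem, the quotient monoids, the simulation of local algorithms and the theory of asymptotic dimension. On the geometric side, we work with pairs consisting of a vertex and a boundary point, rather than with the embedded orthants of \cite{Oya26}, so the boundary does not have to be cut into strata. The only results we quote are the classical Propositions \ref{prop:KST} and \ref{prop:JKL}.

Several ingredients come from earlier work. The reduction to commuting maps is Oyakawa's idea, and the way we use stabilizers follows \cite{KEOSS24,Oya26}. The closest predecessor of Lemma \ref{lem:markers} is the greedy marker lemma for \emph{free} actions of Naryshkin, Shinko, Weilacher and Yu, recorded in \cite[Section 3]{Wan26a}. The count in Lemma \ref{lem:collapse} is adapted from the same place. The final step, which builds a hyperfinite subrelation of finite index, is the argument of Jackson, Kechris and Louveau for groups of polynomial growth \cite{JKL02}; Schneider \cite[Lemma 4.3]{Sch26} also uses it for commuting maps. What is new here is the form of Lemma \ref{lem:markers} and its proof.

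Section \ref{sec:prelim} fixes notation and states the two quoted results. Section \ref{sec:trees} deduces Theorem \ref{thm:trees} from Theorem \ref{thm:maps}. Section \ref{sec:maps}, which is independent of Section \ref{sec:trees}, proves Theorem \ref{thm:maps}.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\begin{defn}
A tree is \textbf{uniformly locally finite} if its valencies are bounded. For such a tree $T$, let $\overline T$ be the compact space of its vertices and ends. For a product $X=T_1\times\cdots\times T_n$ of such trees, with vertex set $X^{(0)}$, the \textbf{Roller boundary} is
\[
\partial_\R X=(\overline{T_1}\times\cdots\times\overline{T_n})\setminus X^{(0)}.
\]
Geodesics in $X$ are taken in the $1$-skeleton. If a group $G$ acts on a set $Z$, then $E_G^Z$ denotes the orbit equivalence relation, and $\stab_G(A)$ denotes the pointwise stabilizer of $A\subset Z$.
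\end{defn}

\begin{defn}
A Borel equivalence relation on a standard Borel space is \textbf{countable} (resp.\ \textbf{finite}) if all its classes are. It is \textbf{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. A \textbf{Borel reduction} of $E$ to $F$ is a Borel map $\rho$ with $x\,E\,y\iff\rho(x)\,F\,\rho(y)$. A map is \textbf{bounded-to-1} if its fibers have bounded finite size. For maps $f_1,\dots,f_n\colon Y\to Y$, we let $E_t^Y(f_1,\dots,f_n)$ be the smallest equivalence relation on $Y$ containing their graphs.
\end{defn}

\begin{prop}[{\cite[Proposition 4.6]{KST99}}]\label{prop:KST}
The vertex set of a Borel graph of bounded degree can be partitioned into finitely many Borel sets, none of which contains two adjacent vertices.
\end{prop}

\begin{prop}[{\cite[Proposition 1.3]{JKL02}}]\label{prop:JKL}
Let $E$ and $F$ be countable Borel equivalence relations, with $F$ hyperfinite. Then $E$ is hyperfinite in each of the following cases.
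\begin{enumerate}
\item[\rm(i)] There is a Borel reduction of $E$ to $F$.
\item[\rm(ii)] $E$ and $F$ are defined on the same space, $F\subset E$, and each $E$-class contains only finitely many $F$-classes.
\end{enumerate}
\end{prop}

\section{Boundary actions for products of trees}\label{sec:trees}

The commuting maps will move a base vertex toward a boundary point, one factor at a time. The hypothesis on stabilizers is used only to pass to the quotient by the group.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:trees}}]
We may assume that each $T_i$ has an edge. Two distinct hyperplanes of $X$ are disjoint exactly when they come from the same factor, so $G$ permutes the $n$ families of hyperplanes. The kernel $H$ of this permutation action has finite index. Each $h\in H$ acts as a product of automorphisms of the $T_i$, because two vertices have the same $i$th coordinate exactly when no hyperplane of the $i$th family separates them. By Proposition \ref{prop:JKL}(ii), it suffices to show that $E_H^{\partial_\R X}$ is hyperfinite.

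Let $H$ act diagonally on $\Omega=X^{(0)}\times\partial_\R X$. For $i\in[n]$, define $\tau_i\colon\Omega\to\Omega$ by $\tau_i(v,\xi)=(v',\xi)$, where $v'$ is obtained from $v$ by moving $v_i$ one edge toward $\xi_i$, and $v'=v$ if $v_i=\xi_i$. These maps are Borel and $H$-equivariant, and they commute. They are bounded-to-1 since the valencies are bounded. Put $\tau=\tau_1\cdots\tau_n$.

We first find a Borel set $Y\subset\Omega$ meeting each $H$-orbit exactly once. For $v,w\in X^{(0)}$ and $k\in\NN$, consider the Borel set
\[
P_{v,w,k}=\{(v,\xi)\in\Omega\mid \tau^k(v,\xi)=(w,\xi)\text{ and }\stab_H(\{v,w\})\text{ fixes }\xi\}.
\]
It meets each orbit at most once: if it contains $\omega$ and $h\omega$, then $h$ fixes $v$, hence $w$ by equivariance of $\tau^k$, and hence $\omega$.

These sets also cover $\Omega$. Given $(v,\xi)$, apply $\tau_1,\dots,\tau_n,\tau_1,\dots$ in turn. After deleting repetitions, the vertices visited form a geodesic ray $\gamma$ from $v$ converging to $\xi$. Take an initial segment $p$ with $\stab_G(p)=\stab_G(\gamma)$, and write $\tau^k(v,\xi)=(w,\xi)$ with $k$ so large that $w$ comes after $p$ on $\gamma$. An element of $H$ fixing $v$ and $w$ fixes each segment $[v_i,w_i]\subset T_i$ pointwise. It therefore fixes $p$, hence $\gamma$, and hence $\xi$. Thus $(v,\xi)\in P_{v,w,k}$.

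Enumerating these sets as $P_1,P_2,\dots$, we can take $Y=\bigcup_j\bigl(P_j\setminus\bigcup_{i<j}HP_i\bigr)$. Let $\pi\colon\Omega\to Y$ send each point to the point of $Y$ in its orbit. This map is Borel since $H$ is countable. Put $f_i=\pi\circ\tau_i|_Y$. By equivariance of $\tau_i$,
\[
f_i\circ\pi=\pi\circ\tau_i
\qquad\text{and}\qquad
f_i^{-1}(y)\subset\pi(\tau_i^{-1}(y))\quad\text{for all }y\in Y.
\]
So the $f_i$ are commuting bounded-to-1 Borel maps, and $E=E_t^Y(f_1,\dots,f_n)$ is hyperfinite by Theorem \ref{thm:maps}.

Fix $o\in X^{(0)}$. We check that $\xi\mapsto\pi(o,\xi)$ is a reduction of $E_H^{\partial_\R X}$ to $E$. Both $\pi$ and the $f_i$ preserve the $H$-orbit of the second coordinate, so $\pi(o,\xi)\,E\,\pi(o,\eta)$ implies $\eta\in H\xi$. Conversely, if $v$ and $w$ are adjacent vertices, then some $\tau_i$ sends one of $(v,\xi)$, $(w,\xi)$ to the other. As $X$ is connected, the $E$-class of $\pi(v,\xi)$ is independent of $v$. Hence $\pi(o,h\xi)=\pi(h^{-1}o,\xi)$ is $E$-equivalent to $\pi(o,\xi)$ for all $h\in H$. Proposition \ref{prop:JKL}(i) finishes the proof.
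\end{proof}

As in \cite{Oya26}, the theorem has the following consequence.

\begin{cor}
A proper or acylindrical cubical action of a countable group on a finite product of uniformly locally finite trees induces a hyperfinite relation on the Roller boundary.
\end{cor}

\begin{proof}
The pointwise stabilizers of the initial segments of a geodesic ray form a decreasing sequence of groups. These groups are eventually finite, so the sequence is eventually constant, and Theorem \ref{thm:trees} applies.
\end{proof}

\section{Commuting maps}\label{sec:maps}

Let $Y$ and $f_1,\dots,f_n$ be as in Theorem \ref{thm:maps}, with each $f_i$ at most $D$-to-1, and put $E=E_t^Y(f_1,\dots,f_n)$. Write $f^a=f_1^{a_1}\cdots f_n^{a_n}$ for a vector $a$ of nonnegative integers. For $y,z\in Y$ and integers $r\ge0$, define
\[
Q_r(y)=\{f^a(y)\mid a\in\{0,\dots,r\}^n\},\qquad
d(y,z)=\min\{r\mid Q_r(y)\cap Q_r(z)\neq\emptyset\},
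\]
where $\min\emptyset=\infty$. If $f^a(x)=f^b(y)$ and $f^c(y)=f^e(z)$, then $f^{a+c}(x)=f^{b+e}(z)$. Hence $d$ is a metric with values in $[0,\infty]$, and $d(y,z)<\infty$ if and only if $y\,E\,z$. The relation $d(y,z)\le r$ is Borel, and the ball $B(y,r)=\{z\mid d(y,z)\le r\}$ has at most $(r+1)^{2n}D^{nr}$ points. In particular, $E$ is a countable Borel equivalence relation. By commutativity, no $f^a$ increases distances, and $Q_r(y)$ has diameter at most $r$.

For the next two lemmas, fix $r\in\NN$ and put $t=(f_1\cdots f_n)^r$. Then
\begin{equation}\label{eq:push}
d(y,z)\le r\quad\Longrightarrow\quad t(z)\in Q_{2r}(y).
\end{equation}
Indeed, if $f^a(y)=f^b(z)$ with $a,b\in\{0,\dots,r\}^n$, then $t(z)=f^{(r,\dots,r)-b+a}(y)$.

\begin{lem}\label{lem:markers}
There are a Borel set $M\subset Y$ and $K\in\NN$ such that
\begin{enumerate}
\item[\rm(a)] $Q_{2r}(y)$ meets $M$ for every $y\in Y$;
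\item[\rm(b)] if $y,z\in M$ and $d(y,z)\le r$, then $t^K(y)=t^K(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:KST}, we can partition $Y$ into Borel sets $C_1,\dots,C_K$ so that distinct points of the same $C_j$ are at distance greater than $r$. Define Borel sets by $M_0=\emptyset$ and, for $j\in[K]$,
\[
M_j=t^{-1}(M_{j-1})\cup N_j,
\quad\text{where}\quad
N_j=\{y\mid t^j(y)\in C_j\text{ and }Q_{2r}(y)\cap M_{j-1}=\emptyset\}.
\]
We prove the following by induction on $j$. Both statements are vacuous for $j=0$, and for $j=K$ they give the lemma with $M=M_K$.
\begin{enumerate}
\item[(a$_j$)] If $t^{j+1}(y)\in C_1\cup\dots\cup C_j$, then $Q_{2r}(y)$ meets $M_j$.
\item[(b$_j$)] If $y,z\in M_j$ and $d(y,z)\le r$, then $t^j(y)=t^j(z)$.
\end{enumerate}

Let $y$ be as in (a$_j$). If $Q_{2r}(t(y))=t(Q_{2r}(y))$ meets $M_{j-1}$, then $Q_{2r}(y)$ meets $t^{-1}(M_{j-1})\subset M_j$. If it does not, then (a$_{j-1}$), applied to $t(y)$, forces $t^{j+1}(y)\in C_j$. In that case $t(y)$ belongs to $N_j$, and it also belongs to $Q_{2r}(y)$.

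Let $y,z$ be as in (b$_j$). If neither is in $N_j$, then $t(y),t(z)\in M_{j-1}$ are at distance at most $r$, and (b$_{j-1}$) applies to them. Otherwise, say $y\in N_j$. By \eqref{eq:push} we have $t(z)\notin M_{j-1}$, so $z\in N_j$ as well. Now $t^j(y)$ and $t^j(z)$ are points of $C_j$ at distance at most $r$, so they are equal.
\end{proof}

\begin{lem}\label{lem:collapse}
There is a Borel map $\psi_r\colon Y\to Y$ such that $\sup_y d(y,\psi_r(y))<\infty$ and $\psi_r$ takes at most $4^n$ values on each ball $B(y,r)$.
\end{lem}

\begin{proof}
Take $M$ and $K$ from Lemma \ref{lem:markers}. Put $m(y)=f^a(y)$, where $a\in\{0,\dots,2r\}^n$ is lexicographically least with $f^a(y)\in M$. Define $\psi_r=t^K\circ m\circ t$. This is a Borel map which moves points by at most $(K+3)r$.

By \eqref{eq:push}, the map $m\circ t$ sends $B(y,r)$ into $M\cap Q_{4r}(y)$. The set $Q_{4r}(y)$ is the union of the $4^n$ sets $Q_r(f^{ra}(y))$ with $a\in\{0,1,2,3\}^n$. Each of them has diameter at most $r$, so $t^K$ is constant on its intersection with $M$.
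\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:maps}}]
Define Borel maps $\varphi_k\colon Y\to Y$, with $L_k=\sup_y d(y,\varphi_k(y))$ finite, by
\[
\varphi_0=\mathrm{id}_Y,\qquad \varphi_k=\psi_{k+L_{k-1}}\circ\varphi_{k-1}\quad(k\in\NN).
\]
Since $\varphi_{k-1}$ sends $B(y,k)$ into $B(y,k+L_{k-1})$, the map $\varphi_k$ takes at most $4^n$ values on $B(y,k)$.

Let $y\,F_k\,z$ mean $\varphi_k(y)=\varphi_k(z)$. These Borel equivalence relations increase with $k$. Each $F_k$-class lies in a ball of radius $L_k$, so $F_k$ is finite and contained in $E$. Thus $F=\bigcup_kF_k$ is a hyperfinite subrelation of $E$. Any $4^n+1$ points of one $E$-class lie in some ball $B(y,k)$, so two of them are $F_k$-equivalent. Hence each $E$-class contains at most $4^n$ classes of $F$, and $E$ is hyperfinite by Proposition \ref{prop:JKL}(ii).
\end{proof}

\begin{rem}
The fibers of the maps $\psi_r$ show that $(Y,d)$ has Borel asymptotic dimension at most $4^n-1$, with no freeness assumption. Better bounds are obtained in \cite{Wan26b,WYZ26}.
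\end{rem}

\begin{rem}
It matters that the $f_i$ are defined everywhere. By \cite[Theorem 1.2]{Oya26}, two commuting bounded-to-1 surjective partial Borel maps can generate a universal countable Borel equivalence relation. For completeness, here is Oyakawa's example in coordinates. Let a group $\Gamma$ with a finite symmetric generating set $S$ act in a Borel way on $Z$, with $E_\Gamma^Z$ universal \cite[Section 1]{DJK94}. Let $W$ be the set of finite words in $S$. On the pairs in $Z\times W$ whose word is nonempty, define
\[
f_1(z,sw)=(sz,w),\qquad f_2(z,ws)=(z,w)\qquad(s\in S,\ w\in W).
\]
Both maps are $|S|$-to-1 onto $Z\times W$, and both compositions send $(z,sws')$ to $(sz,w)$. The maps preserve the $\Gamma$-orbit of the first coordinate, and they send $(z,s)$ to $(sz,\emptyset)$ and $(z,\emptyset)$ respectively. So $z\mapsto(z,\emptyset)$ reduces $E_\Gamma^Z$ to the countable Borel equivalence relation they generate.
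\end{rem}

\end{document}
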